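\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CFK}{CFK^\infty}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Knot Floer homology does not bound the bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct hyperbolic knots of genus one that all have the same knot Floer complex and whose bridge numbers tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Juh\'asz, Miller and Zemke showed that knot Floer homology gives a lower bound for the bridge number $b(K)$ of a knot \cite{JMZ}. This note concerns the opposite question: does it also give an upper bound? It does when the homology is small enough. It detects the unknot \cite{OSgenus}, and the genus one knots whose top group has dimension at most two have been classified \cite{BS,Ghiggini} and have bounded bridge number. Infinite families with a common knot Floer homology are given in \cite{HW,MS,Wang}, but these come from adding twists to a fixed diagram, so their bridge numbers are bounded as well. To our knowledge the question has remained open.

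We show that the answer is no, even for hyperbolic knots of genus one, and even if the homology is replaced by the full complex $\CFK$ (Theorem \ref{thm:main}).

Section \ref{Notation} states the results that we quote. Section \ref{Case} treats surgery on one curve of genus one, and Section \ref{Construction} builds families of knots by opposite surgeries on two such curves. In Section \ref{Proof} we prove that each family has only finitely many knot Floer complexes. In Section \ref{Examples} we choose the data so that the knots are hyperbolic and their bridge numbers grow. Section \ref{Tunnel} records a limit of the method.

Several ideas come from earlier work. Twisting oppositely in two places goes back to Kanenobu \cite{Kanenobu}. Watson \cite{Watson} compared the Khovanov homologies of such knots by using exact sequences outside one middle grading and a separate argument in that grading; we divide the work in the same way. Our surgery is an annulus twist, as in \cite{Osoinach}. Baker, Gordon and Luecke \cite{BGL} proved that annulus twists can make the bridge number grow. Their criterion needs an oriented surface meeting the twisting curves in slopes different from those of the annulus. The linking numbers in our construction all vanish, so we argue instead with Ozawa's notion of waist \cite{Ozawa} and the area estimate of Agol and Lackenby \cite{Agol,Lackenby}.

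\section{Notation}\label{Notation}

All manifolds are orientable, and Floer homology has coefficients in $\bF=\bZ/2$. For a knot $\eta$ in an integer homology sphere $Y$, we write $Y_{1/n}$ for the surgery along the slope $\mu+n\lambda$, so that $Y_{1/0}=Y$.

\subsection{Floer homology.}
We refer to \cite{OSknot,Rasmussen} for definitions. The group $\HFK_d(K,s)$ has Maslov grading $d$ and Alexander grading $s$. For $K\subset S^3$ it vanishes when $|s|$ exceeds the genus, and $\HFK_d(K,s)\cong\HFK_{d-2s}(K,-s)$. We use a reduced model for $C=\CFK(K)$. It is freely generated over $\bF[U,U^{-1}]$ by a homogeneous basis of $\HFK(K)$. If $x\in\HFK_d(K,s)$, then $U^{-i}x$ has degree $d+2i$ and filtration level $(i,j)=(i,i+s)$. The differential raises neither $i$ nor $j$, and each of its terms lowers at least one of them. The homology of $C\{i=0\}$ is $\bF$, in degree $0$. The homology of $C\{i\ge0\}$ is $\mathcal T^+=\bF[U,U^{-1}]/U\bF[U]$, with lowest degree $0$.

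We need two surgery theorems.

\smallskip\noindent
{\bf The exact triangle} \cite[Theorem 8.2]{OSknot}. Let $K$ be a knot with Seifert surface $F$ in a closed 3-manifold, and let $\eta$ be a knot disjoint from $F$. Let $Y^1,Y^2,Y^3$ be the surgeries on $\eta$ along three slopes at pairwise distance one. For each $s$, the groups $\HFK(Y^k,K,s)$ fit into an exact triangle in some cyclic order. Here the Alexander grading is defined by the homology class of $F$. If that class is represented by a disc in $Y^k$, then $\HFK(Y^k,K,s)=0$ for $s\ne0$ \cite[Theorem 5.1]{OSknot}.

\smallskip\noindent
{\bf The mapping cone} \cite[Theorem 1.1]{OSrational}. Let $\eta$ be a knot of genus at most one in an integer homology sphere $Y$, with complex $C$. Put $\widehat A=C\{\max(i,j)=0\}$ and $\widehat B=C\{i=0\}$. There are degree preserving chain maps $v,h:\widehat A\to\widehat B$ such that, for every $n\ge1$, the group $\HF(Y_{1/n})$ is isomorphic, up to an overall shift in degree, to the homology of the cone of
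\[
\widehat A^{\,n}\longrightarrow\widehat B^{\,n-1},\qquad
(x_1,\dots,x_n)\longmapsto(hx_1+vx_2,\ \dots,\ hx_{n-1}+vx_n).
\]
This is the usual truncation of the rational surgery formula. The maps $v_s$ for $s\ge1$ and $h_s$ for $s\le-1$ are quasi-isomorphisms, so only the terms with $s=0$ remain.

\smallskip
The \emph{width} $w(Y)$ of a homology sphere is the difference between the largest and smallest degrees in which $\HF(Y)$ is nonzero. It does not depend on the orientation of $Y$.

\subsection{Three-manifolds.}
Following Myers, a compact connected 3-manifold with nonempty boundary, other than a ball, is \emph{excellent} if it is irreducible, its boundary is incompressible, and every properly embedded incompressible annulus or torus is boundary parallel.

\smallskip\noindent
{\bf Excellent arcs} \cite[Theorem 1.1]{Myers}. In a compact connected 3-manifold with no spheres in its boundary, every proper arc is homotopic, fixing its ends, to an arc with excellent exterior.

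\smallskip\noindent
{\bf Gluing} \cite[Lemma 2.1]{Myers}. Let $M'$ be obtained by cutting a connected manifold $M$ along a properly embedded two-sided surface, all of whose components have negative Euler characteristic. Suppose that the components of $M'$ are excellent, and that the copies of the surface and their complement in $\partial M'$ are incompressible in $M'$. Then $M$ is excellent.

\smallskip\noindent
{\bf The area estimate} \cite[Theorem 5.1]{Agol}. Let $X$ be compact with finite volume hyperbolic interior, and fix an embedded horocusp. If $Q\subset X$ is a properly embedded essential surface, then the boundary curves of $Q$ on that cusp have total length at most $6|\chi(Q)|$. Here lengths are those of Euclidean geodesics on the boundary of the horocusp.

\section{A Particular Case}\label{Case}

We begin with a single surgery curve. If it has genus one, then $\HF(Y_{1/n})$ may grow with $n$, but its width stays bounded.

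\begin{lemma}\label{lem:width}
Let $\eta$ be a knot of genus at most one in an integer homology sphere $Y$. Then for all $n\in\bZ$,
\[
w(Y_{1/n})\ \le\ 1+2\max_{|k|\le2}w(Y_{1/k}).
\]
\end{lemma}

\begin{proof}
The case $n=0$ is clear, and by reversing the orientation of $Y$ we may assume $n\ge1$. Let $\mathcal A$ and $\mathcal B$ be the sets of degrees in which $H_*(\widehat A)$ and $H_*(\widehat B)$ are nonzero. Their diameters are $w(Y_{1/1})$ and $w(Y)$. The homology of each mapping cone is supported in $\mathcal A\cup(\mathcal B-1)$, so it suffices to bound the diameter of this set.

If $\mathcal A$ meets $\mathcal B$, the diameter is at most $w(Y_{1/1})+w(Y)+1$. Otherwise $v$ and $h$ vanish on homology. The homology of the cone for $n=2$ is then supported on all of $\mathcal A\cup(\mathcal B-1)$, and the diameter equals $w(Y_{1/2})$.
\end{proof}

\section{Construction}\label{Construction}

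The construction depends on two choices. The first is a genus two handlebody $V\subset S^3$. Identify $V$ with $\Sigma''\times[-2,2]$, where $\Sigma''$ is a torus with one boundary component. Remove a collar from $\Sigma''$ to get $\Sigma'$, and put $S_1=\Sigma'\times\{1\}$ and $S_2=\Sigma'\times\{-1\}$. The second choice is an arc $t\subset\inte V$ that joins $\partial S_1$ to $\partial S_2$ and is otherwise disjoint from $S_1\cup S_2$.

Let $H$ be a thin regular neighbourhood of $\partial S_1\cup t\cup\partial S_2$. We arrange that the surfaces $\Sigma_i=S_i\setminus\inte H$ are $\Sigma\times\{\pm1\}$, for a slightly smaller copy $\Sigma$ of $\Sigma'$. Put
\[
\eta_i=\partial\Sigma_i=\Sigma_i\cap H .
\]

The handlebody $H$ has disjoint meridian discs $D_1,D_2$ with $|D_i\cap\eta_j|=\delta_{ij}$. This property determines the triple $(H,\eta_1,\eta_2)$ up to homeomorphism, since cutting along the discs leaves a ball marked with four discs joined in pairs by two disjoint arcs. Now let $F$ be a torus with one boundary component, and let $\ell_1,\ell_2\subset F$ be simple closed curves crossing once. The triple $(F\times[-1,1],\ell_1\times\{1\},\ell_2\times\{-1\})$ has the same property: take the discs lying over disjoint arcs dual to $\ell_1$ and $\ell_2$. So we may fix an identification
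\[
H=F\times[-1,1],\qquad \eta_1=\ell_1\times\{1\},\qquad\eta_2=\ell_2\times\{-1\}.
\]
Write $F$ for $F\times\{0\}$, and let $K=\partial F\subset\partial H$. Then $K$, $\eta_1$ and $\eta_2$ bound the pairwise disjoint genus one surfaces $F$, $\Sigma_1$ and $\Sigma_2$. The Seifert framing of $\eta_i$ agrees with the framing given by $\partial H$, and hence with the one given by the vertical annulus in $H$ from $\ell_i\subset F$ to $\eta_i$.

Let $Y(m,n)$ be the homology sphere obtained by $1/m$ surgery on $\eta_1$ and $1/n$ surgery on $\eta_2$. These two curves cobound the annulus $\partial\Sigma\times[-1,1]\subset V$, which induces their Seifert framings. Twisting $n$ times along this annulus gives a homeomorphism $Y(n,-n)\to S^3$ that is the identity outside $V$ (cf.\ \cite{Osoinach}). We write $K_n$ for $K$ regarded as a knot in $Y(n,-n)\cong S^3$, and $V_n\cong V$ for the surgered handlebody that contains it.

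\begin{lemma}\label{lem:alexander}
The knot $K_n$ has genus at most one and trivial Alexander polynomial.
\end{lemma}

\begin{proof}
The surface $F$ survives the surgeries. One push-off of $\ell_1$ is parallel to a longitude of $\eta_1$, so it bounds a surface disjoint from $F$. A row of the $2\times2$ Seifert matrix is therefore zero, and the Alexander polynomial is $1$.
\end{proof}

\begin{lemma}\label{lem:finite}
For any choice of $V$ and $t$, the complexes $\CFK(K_n)$, $n\in\bZ$, fall into finitely many graded, filtered chain homotopy types.
\end{lemma}

\section{Proof}\label{Proof}

To prove Lemma \ref{lem:finite} we first bound the dimension of $\HFK(K_n,1)$, then its Maslov gradings, and finally the group in the middle Alexander grading.

Apply the exact triangle to the slopes $1/m$, $1/(m+1)$ and $0$ on $\eta_1$, keeping the surgery on $\eta_2$ fixed. After $0$-surgery on $\eta_1$, the vertical annulus from $\ell_1$ to $\eta_1$ is capped off to a compressing disc for $F$. So $K$ bounds a disc homologous to $F$, and the third term of the triangle vanishes for $s=1$. Hence
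\[
\dim\HFK(Y(m,n),K,1)=\dim\HFK(Y(m+1,n),K,1).
\]
The same argument applies to $\eta_2$. It follows that
\begin{equation}\label{eq:rank}
\dim\HFK(K_n,1)\ \text{ is independent of } n.
\end{equation}

The maps in the triangle are not a priori homogeneous, so the Maslov gradings need another argument. Let $Z(m,n)$ be the result of $+1$ surgery on $K\subset Y(m,n)$. Since $F$, $\Sigma_1$ and $\Sigma_2$ are disjoint, these are homology spheres, and none of the three surgeries changes the Seifert framing of another curve. Moreover $\eta_1$ has genus at most one in every $Z(0,n)$, and $\eta_2$ has genus at most one in every $Z(m,0)$. Applying Lemma \ref{lem:width} to $\eta_2$ and then to $\eta_1$ gives
\[
w(Z(m,n))\ \le\ 1+2\max_{|l|\le2}w(Z(m,l))\ \le\ 3+4\max_{|k|,|l|\le2}w(Z(k,l)).
\]
Call the last number $w_0$.

Now fix $n$ and let $C=\CFK(K_n)$. As $Z(n,-n)$ is $+1$ surgery on $K_n$, the set of degrees in which $H_*(\widehat A)$ is nonzero has diameter at most $w_0$. Consider the projection from $A^+=C\{\max(i,j)\ge0\}$ to $C\{i\ge0\}$. Because the genus is at most one, its kernel $C\{i<0,\ j\ge0\}$ is $U\cdot\HFK(K_n,1)$, on which both the differential and $U$ act as zero. The projection commutes with $U$ and is an isomorphism in large degrees, so it induces a surjection onto $\mathcal T^+$. We obtain an exact sequence of graded $\bF[U]$-modules
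\[
0\longrightarrow U\cdot\HFK(K_n,1)\longrightarrow H_*(A^+)\longrightarrow\mathcal T^+\longrightarrow0 .
\]

Let $N$ be the kernel of $U$ on $H_*(A^+)$. The short exact sequence $0\to\widehat A\to A^+\xrightarrow{U}A^+\to0$ shows that $N$ is the image of $H_*(\widehat A)$. So the degrees occurring in $N$ differ by at most $w_0$. Choose $x\in H_0(A^+)$ mapping to the lowest generator of $\mathcal T^+$. Then $Ux$ lies in $U\cdot\HFK(K_n,1)$, so $U^2x=0$. Thus $x$ or $Ux$ is a nonzero element of $N$, of degree $0$ or $-2$. It follows that $N$ is supported in $[-2-w_0,w_0]$. Since $N$ contains $U\cdot\HFK(K_n,1)$, we conclude that
\begin{equation}\label{eq:degree}
\HFK_d(K_n,1)=0\quad\text{unless}\quad -w_0\le d\le w_0+2 .
\end{equation}

By \eqref{eq:rank}, \eqref{eq:degree} and symmetry, there are finitely many possibilities for the graded groups $\HFK(K_n,\pm1)$. For the middle group we claim that
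\[
\dim\HFK_d(K_n,0)\le\dim\HFK_{d-1}(K_n,-1)+\delta_{d,0}+\dim\HFK_{d+1}(K_n,1).
\]
The differential of $C\{i=0\}$ strictly lowers the Alexander grading, so the first term bounds the codimension of the cycles in $\HFK_d(K_n,0)$. Among these cycles the boundaries have codimension at most $\delta_{d,0}$. A boundary $\partial y$ that lies in Alexander grading $0$ is determined by the component of $y$ in $\HFK_{d+1}(K_n,1)$. This proves the claim.

So there are finitely many possibilities for the bigraded group $\HFK(K_n)$. Each matrix entry of the differential of $C$ is either zero or a power of $U$ determined by the Maslov gradings. Each bigraded group therefore supports finitely many complexes, and Lemma \ref{lem:finite} follows.\qed

\section{Examples}\label{Examples}

It remains to choose $V$ and $t$. Let $V$ be the union of an unknotted solid torus and a neighbourhood of an excellent arc in its exterior. Then $E=S^3\setminus\inte V$ is excellent. Next remove from $V$ open regular neighbourhoods of $S_1$ and $S_2$, and take $t$ to be an excellent arc in what is left, extended at its ends to $\partial S_1$ and $\partial S_2$. We keep these choices from now on.

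Put $W_V=V\setminus\inte H$. Cutting $W_V$ along $\Sigma_1\cup\Sigma_2$ gives the excellent exterior of the arc just chosen. The four copies of the $\Sigma_i$ lie in a genus four boundary component, where their complement is a four-holed sphere. All of these are essential subsurfaces of an incompressible boundary. By the gluing lemma $W_V$ is excellent. By the same lemma, so are $W_V\cup E$ and the double of $W_V$ along $\partial V$.

\subsection{Hyperbolicity.}
Let $L=K\cup\eta_1\cup\eta_2\subset\partial H$.

\begin{lemma}\label{lem:hyperbolic}
Let $W$ be an excellent manifold whose boundary components have genus two, and glue a copy of $H$ to each of them. In the resulting closed manifold, the exterior $X$ of the copies of $L$ has a finite volume hyperbolic interior.
\end{lemma}

\begin{proof}
The link $L$ cuts $\partial H$ into two pairs of pants. They are incompressible in $H$, since they correspond to the essential subsurfaces $F\setminus\ell_1$ and $F\setminus\ell_2$ of $F$. They are also incompressible in $W$. Let $P\subset X$ be the union of all these pants. It cuts $X$ into irreducible pieces, homeomorphic to $W$ and to copies of $H$, so $X$ is irreducible and $\pi_1W$ injects into $\pi_1X$. In particular $\pi_1X$ contains a closed genus two surface group. As $X$ has boundary, it is not Seifert fibred. By Thurston's theorem \cite{Thurston}, it is enough to show that every incompressible torus $T\subset X$ is boundary parallel.

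Isotope $T$ to meet $P$ minimally. Neither $W$ nor $H$ contains an incompressible torus, so $P$ cuts $T$ into incompressible annuli. Each curve of $T\cap P$ is essential in a pair of pants, and so is parallel in $\partial H$ to a component of $L$.

We claim that each of these annuli $B$ is parallel, in $W$ or in $H$, to an annulus $B'$ in a copy of $\partial H$. For $B\subset W$ this holds because $W$ is excellent. Suppose that $B\subset H$. The components of $L$ represent $\ell_1$, $\ell_2$ and $[\ell_1,\ell_2]$ in the free group $\pi_1H$. No two of these are conjugate, even up to inversion, and none is a proper power. So both curves of $\partial B$ are parallel to the same component of $L$, and they cobound an annulus $B'\subset\partial H$. The torus $B\cup B'$ bounds an irreducible submanifold $R\subset H$. As $B$ is incompressible, $\pi_1R$ injects into $\pi_1H$ and is free, so $R$ is a solid torus. The core of $B'$ is not a proper power, so it generates $\pi_1R$. Hence $B$ is parallel to $B'$, as claimed.

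If some $B'$ lay in $P$, an outermost such annulus would let us reduce $T\cap P$. The components of $L$ are essential and pairwise nonparallel in $\partial H$, so each $B'$ is an annular neighbourhood of exactly one of them. Consecutive annuli of $T$ share a boundary curve, so this component $\gamma$ is the same for all of them. Each $B$ can now be homotoped in $X$, fixing its boundary, into the union of the torus $\partial N(\gamma)$ and the two collars in $P$ adjacent to it. Thus $T$ is homotopic into $\partial N(\gamma)$, and so it is boundary parallel \cite{Waldhausen}.
\end{proof}

Taking $W=W_V\cup E$ shows that $L\subset S^3$ is a hyperbolic link. By the hyperbolic Dehn surgery theorem \cite{Thurston}, the knot $K_n$ is hyperbolic for all large $|n|$.

\subsection{Bridge number.}
The first step is a weak form of Ozawa's inequality between waist and trunk \cite{Ozawa}. We include the short proof.

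\begin{lemma}\label{lem:disc}
The handlebody $V_n$ contains an essential disc that meets $K_n$ transversally in at most $2b(K_n)$ points.
\end{lemma}

\begin{proof}
Put $K_n$ in minimal bridge position, so that every level sphere meets it in at most $2b(K_n)$ points. Perturb $G=\partial V_n$ so that the height function on it is Morse, with distinct critical values. Cut $G$ along level spheres, transverse to $G$ and $K_n$, that separate the critical values. The pieces are planar. If every cutting curve bounded a disc in $G$, then $G$ would be a single piece with discs attached, and hence a sphere. So some level sphere meets $G$ in a curve that is essential in $G$.

Take such a curve that is innermost on the sphere. It bounds a disc $D$ whose interior meets $G$ only in curves that are inessential in $G$. Among these choose one that is innermost on $G$, and replace the subdisc of $D$ that it bounds by a push-off of the disc that it bounds in $G$. This adds no intersections with $K_n$, since $G$ misses $K_n$. Repeating, we reach a compressing disc for $G$. It lies in $V_n$, because $\partial E$ is incompressible in $E$.
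\end{proof}

\begin{lemma}\label{lem:bridge}
There are constants $c>0$ and $c'$ such that $b(K_n)\ge c|n|-c'$ for all $n$.
\end{lemma}

\begin{proof}
Write $b=b(K_n)$. Let $DV$ be the double of $V$, and let $X$ be the exterior in $DV$ of the two copies of $L$. Lemma \ref{lem:hyperbolic}, applied to the double of $W_V$ along $\partial V$, shows that $X$ is hyperbolic. Fix embedded horocusps at the four copies of the $\eta_i$. Filling these four cusps along the surgery slopes and their mirror images gives the exterior of two copies of $K_n$ in the double $DV_n$. Let $\Lambda_n$ be the length of the shortest of the four filling slopes. Each has the form $\mu\pm n\lambda$, so $\Lambda_n$ grows linearly in $|n|$.

We first show that every essential sphere in $DV_n$ meets one of the four surgery cores. Each $\eta_i$ represents the commutator of a basis of $\pi_1V$, which is nontrivial and null-homologous. So $\eta_i$ lies in no ball, and the exterior of $\eta_1\cup\eta_2$ in $V$ is irreducible. Also $\eta_1$ meets every essential disc of $V$, for otherwise it would be conjugate to a power of a primitive element. Hence $\partial V$ is incompressible in this exterior. The double of the exterior along $\partial V$ is therefore irreducible, as required.

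Doubling the disc of Lemma \ref{lem:disc} gives an essential sphere in $DV_n$ that meets the two copies of $K_n$ in at most $4b$ points. Among all such spheres, choose $S$ to minimize the total number of transverse intersections with the copies of $K_n$ and the four cores. Suppose that it meets the former in $p\le4b$ points and the latter in $k$ points. We have just seen that $k\ge1$.

The planar surface $Q=S\cap X$ is incompressible. Indeed, a compression would produce two spheres, each with fewer intersections in total and no more on the copies of $K_n$, and one of them would be essential. It is not a disc, because $\partial X$ is incompressible. Nor is it a boundary parallel annulus, because then $S$ would bound a ball. Since $X$ is irreducible and $\partial X$ consists of tori, it follows that $Q$ is essential.

One of the four cusps contains at least $k/4$ curves of $\partial Q$, each of the filling slope. The area estimate gives
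\[
\tfrac{k}{4}\,\Lambda_n\ \le\ 6|\chi(Q)|\ =\ 6(k+p-2)\ \le\ 6(k+4b).
\]
As $k\ge1$, we get $\Lambda_n\le24+96b$, which proves the lemma.
\end{proof}

\subsection{Knots with a common complex.}

\begin{theorem}\label{thm:main}
There are hyperbolic knots $J_1,J_2,\dots$ in $S^3$, of genus one and with trivial Alexander polynomial, such that the complexes $\CFK(J_k)$ over $\bZ/2$ are all graded, filtered chain homotopy equivalent and $b(J_k)\to\infty$. In particular, the bridge number is not bounded above by any function of the knot Floer complex, of the bigraded group $\HFK$, or of its dimension.
\end{theorem}

\begin{proof}
For large $n$ the knot $K_n$ is hyperbolic. It is then nontrivial, so by Lemma \ref{lem:alexander} it has genus one and trivial Alexander polynomial. By Lemma \ref{lem:finite}, infinitely many of these knots have the same complex. Their bridge numbers tend to infinity by Lemma \ref{lem:bridge}.
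\end{proof}

\begin{corollary}
Every smooth concordance class contains knots with a common knot Floer complex and unbounded bridge number.
\end{corollary}

\begin{proof}
Given a knot $J$, take $J\#J_k\#{-J_k}$, where $-J_k$ is the reversed mirror image. These knots are concordant to $J$. Their complexes agree, because mirroring dualizes $\CFK$ and connected sum gives the tensor product \cite{OSknot}. By Schubert's formula $b(K\#K')=b(K)+b(K')-1$ \cite{Schubert}, their bridge numbers are $b(J)+2b(J_k)-2$.
\end{proof}

\section{A Remark on Tunnel Number}\label{Tunnel}

The exteriors of the knots $K_n$ are Dehn fillings of one link exterior, and Dehn filling does not increase Heegaard genus. So the knots of Theorem \ref{thm:main} have bounded tunnel number, and the bridge number remains unbounded even when both the knot Floer complex and the tunnel number are fixed. For the same reason, our construction does not decide whether knot Floer homology bounds the tunnel number.

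\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000), 431--449.

\bibitem{BGL} K. L. Baker, C. McA. Gordon and J. Luecke, \emph{Bridge number and integral Dehn surgery}, Algebr. Geom. Topol. 16 (2016), 1--40.

\bibitem{BS} J. A. Baldwin and S. Sivek, \emph{Floer homology and non-fibered knot detection}, Forum Math. Pi 13 (2025).

\bibitem{Ghiggini} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. 130 (2008), 1151--1169.

\bibitem{HW} M. Hedden and L. Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018), 997--1037.

\bibitem{JMZ} A. Juh\'asz, M. Miller and I. Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. 13 (2020), 1701--1724.

\bibitem{Kanenobu} T. Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986), 158--162.

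\bibitem{Lackenby} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000), 243--282.

\bibitem{MS} A. H. Moore and L. Starkston, \emph{Genus-two mutant knots with the same dimension in knot Floer and Khovanov homologies}, Algebr. Geom. Topol. 15 (2015), 43--63.

\bibitem{Myers} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993), 115--127.

\bibitem{Osoinach} J. K. Osoinach, Jr., \emph{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology 45 (2006), 725--733.

\bibitem{Ozawa} M. Ozawa, \emph{Waist and trunk of knots}, Geom. Dedicata 149 (2010), 85--94.

\bibitem{OSgenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem{OSrational} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011), 1--68.

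\bibitem{Rasmussen} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Schubert} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.

\bibitem{Thurston} W. P. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\bibitem{Waldhausen} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{Wang} J. Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. 26 (2022), 2941--3053.

\bibitem{Watson} L. Watson, \emph{Knots with identical Khovanov homology}, Algebr. Geom. Topol. 7 (2007), 1389--1407.

\end{thebibliography}

\end{document}
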